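# Window overlaps after a quench in a lattice spin glass with many spins per site

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the window overlap of a quenched spin glass settles on a plateau, and changes strongly when the sample finally equilibrates. We study these effects in the Edwards–Anderson model with $N$ Ising spins on each site of a $d$-dimensional lattice. For every dimension, temperature and lattice size, we prove that the window overlap remains polynomially small in $N$ for a time growing as a power of $N$. In equilibrium below the mean-field transition it is of order one. As $N\to\infty$ the rescaled overlap becomes a Gaussian field, whose covariance we determine exactly. This covariance obeys a $k^{-6}$ infrared bound that is uniform in time and temperature. In this limit the decay exponent and the dynamic exponent therefore satisfy $\alpha\ge d-6$ and $z\ge2$. The case $N=1$, $d=3$ remains open.

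## I. Introduction

After a quench below its transition temperature, a spin glass builds up correlations over a slowly growing coherence length $\xi(t)\sim t^{1/z}$. At shorter distances the overlap correlations of two independent replicas decay as $r^{-\alpha}$ [1].

Manssen, Hartmann and Young [2] probed this regime in three dimensions through the distribution $P_W(q)$ of the overlap in a window of side $W$. They made two observations:

- The data collapse as $P_W(0)=W^{\alpha/2}F(\xi/W)$, and approach a plateau for $\xi\gg W$.
- The plateau differs from equilibrium. When the sample equilibrates, $P_W(0)$ drops to a value nearly independent of $W$.

To our knowledge, the evidence for both has remained numerical.

Here we give a rigorous treatment in a model with $N$ spins per site. We prove that the non-equilibrium regime differs from equilibrium and lasts for a time at least polynomial in $N$. For large $N$ we obtain the whole distribution $P_W(q)$, and we bound its width by a scaling function of $t/W^2$. The difficulty is that the single-replica mean-field dynamics has not been solved at long times, and errors in it might grow exponentially. We show that correlations *between* replicas are governed by a contraction, however each replica behaves.

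Section II reviews earlier work, and Sec. III defines the model. Section IV states and proves the results. Section V gives our conclusions.

## II. The metastate and mean-field dynamics

References [2, 3] suggest that the state reached after a quench resembles the average over the equilibrium metastate [4]. Correlations in that average decay as $r^{-(d-\zeta)}$, and replica theory predicts $\zeta=4$ for $d>6$ [5]. This would mean $\alpha=d-4$, whereas the droplet picture gives $\alpha=0$. Simulations of long-range chains support the replica value in the mean-field regime [6, 7], and the metastate has been constructed numerically in three dimensions [8]. We know of no earlier proof of a positive lower bound on $\alpha$ for Ising dynamics on a finite-dimensional lattice.

More is known in equilibrium. At large connectivity, local overlaps are described by the Parisi solution of the Sherrington–Kirkpatrick (SK) model [9–11]. Our equilibrium statement is a short consequence of Refs. [10, 11].

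The mean-field equations for parallel Ising dynamics are those of Eissfeller and Opper [12]. Rigorous derivations of such equations use Gaussian conditioning [13–15], as we do. The published error bounds that we know cover at most a logarithmic number of steps for general iterations [16], or polynomially many for special stable ones [17].

Sums over chains of response functions, like Eq. (6) below, are familiar from the diagrams of Ref. [18]. The inequality $|a_n|\le n+1$ in Theorem 2 is an analogue of the correlation bound for local rules on trees in Ref. [19].

## III. The model and the quantities studied

Each site $x$ of the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, carries spins $S_x\in\{\pm1\}^N$. The Hamiltonian and local fields are

$$
\mathcal H=-\frac1{\sqrt{2d}}\sum_{\langle x,y\rangle}S_x^TG_{xy}S_y,\qquad h_x=\frac1{\sqrt{2d}}\sum_{y\sim x}G_{xy}S_y. \tag{1}
$$

The $N\times N$ matrices $G_{xy}=G_{yx}^T$ have independent centered Gaussian entries of variance $1/N$. For $N=1$ this is the Gaussian Edwards–Anderson model. The mean-field transition is at inverse temperature $\beta=1$.

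Starting from independent fair signs, we apply the heat-bath rule

$$
S_{x,i}(s+1)=\operatorname{sgn}\big[\beta h_{x,i}(s)+\ell_{x,i}(s)\big], \tag{2}
$$

where the $\ell$ are independent and $\Pr(\ell>-u)=(1+\tanh u)/2$. The variables with $s+\sum_\mu x_\mu$ even form the usual checkerboard dynamics, which converges to the Gibbs distribution. Its configuration after $t$ half-sweeps is $S_x(s_x)$, with $s_x\in\{t-1,t\}$ fixed by parity. It is convenient to carry along both parities.

Two replicas share the couplings and are otherwise independent. With $(u,v)=N^{-1}\sum_iu_iv_i$, their site and window overlaps are

$$
q_x(s)=\big(S^1_x(s),S^2_x(s)\big),\qquad q_W=W^{-d}\sum_{x\in\text{window}}q_x(s_x), \tag{3}
$$

where the window is a cube of side $W\le L$.

We write $\mathbb E$ for the average over all randomness and $\langle\cdot\rangle$ for a Gibbs average. The $n$-step kernel of simple random walk is $p_n(x,y)$, and $\bar A_x=(2d)^{-1}\sum_{y\sim x}A_y$. Unless stated otherwise, constants depend only on $d$ and $\beta$.

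We also need a *single-spin process* on the times $0,\dots,t$. It starts from a fair sign and follows Eq. (2) with

$$
h(s)=\phi(s)+\sum_{s'\le s}B(s,s')S(s'), \tag{4}
$$

where $\phi$ is centered Gaussian with covariance $K$. Let $c(s,s')=E[S(s)S(s')]$, and let $R(s,s')$ be the derivative of $E[S(s)]$ under a shift of $\phi(s')$. The matrix $R$ is strictly lower triangular. Write $(c,R)=\mathcal F(K,B)$. By causality, the mean-field equation $(c,R)=\mathcal F(c,R)$ has exactly one solution.

## IV. Results

### A. Statement of the results

**Theorem 1.** *For every $d\ge1$ and $\beta>0$ there are $b,C>0$ such that, for all $L$, $W$, $N\ge2$ and $1\le t\le b\,(N/\log N)^{1/(2d+27)}$,*

$$
\mathbb E\,q_W^2\le C\,\frac{t^{d+12}\log N}{N}\,\min\{1,(t/W)^d\}. \tag{5}
$$

**Theorem 2.** *Fix $t$ and $L$, and let $(c,R)$ solve the mean-field equation. As $N\to\infty$, the variables $\sqrt N\,q_x(s)$, $s\le t$, converge jointly in law to a centered Gaussian field. Its covariance between $(x,s)$ and $(y,s')$ is*

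$$
\sum_{n=0}^{2t}p_n(x,y)\,a_n(s,s')^2,\qquad a_n=\sum_{m=0}^nR^m\,c\,(R^T)^{n-m}. \tag{6}
$$

*At all times and temperatures, $|a_n(s,s')|\le n+1$.*

Thus $\sqrt Nq_W$ has a Gaussian limit. If its variance is $V_W(t)$, the corresponding height of the overlap distribution is $P_W(0)=[N/2\pi V_W(t)]^{1/2}$.

For $L>2t+W$ the walk does not feel the periodic boundaries, and

$$
W^{-2d}\sum_{x,y\in\text{window}}p_n(x,y)\le C\min\{W^{-d},(n+1)^{-d/2}\}.
$$

Multiplying by $(n+1)^2$ and summing gives

$$
V_W(t)\le C\,W^{6-d}\,\Phi(t/W^2),\qquad \Phi(u)=\int_0^ur^2\min\{1,r^{-d/2}\}\,dr, \tag{7}
$$

with $C$ depending only on $d$. This has three consequences.

- For $d>6$, $\Phi$ is bounded. Hence $P_W(0)\ge\text{const}\,\sqrt N\,W^{(d-6)/2}$ at all times, which is the inequality $\alpha\ge d-6$.
- The structure factor is at most $2/(1-|p|)^3$, where $p=d^{-1}\sum_\mu\cos k_\mu$. This is of order $k^{-6}$ at small $k$.
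- The correlation function is a positive combination of the $p_n$ with $n\le2t$. Its second-moment length obeys $\xi(t)^2\le2t$, so $z\ge2$.

For comparison with equilibrium, let $m_2$ be the second moment of the SK Parisi measure. It is positive for $\beta>1$ [20].

**Proposition 3.** *For fixed $d$ and $W$, $\mathbb E\langle q_W^2\rangle\to m_2$ as $N\to\infty$, uniformly in $L$.*

Below the mean-field transition, then, the mean squared window overlap tends to zero throughout the time range of Theorem 1. It eventually reaches a positive value whose large-$N$ limit is independent of $W$.

### B. The single-spin process

We run replica 1 up to time $t$, and then replica 2. Accordingly, the labels $j=(a,s)$ are ordered lexicographically. The single-spin process extends to these labels. Each replica starts from its own fair sign, and $h(j)=\phi(j)+\sum_{k\le j}B(j,k)S(k)$. Superscripts such as $B^{21}$ denote replica blocks. All $O(\cdot)$ estimates on matrices are entrywise.

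**Lemma 1.** *Put $\lambda=\beta^{-2}$.*

*(a) For any parameters, $R(K+\lambda I)R^T\le c$ as quadratic forms.*

*(b) Let $\eta$ be the sum of the absolute values of the entries of $K^{21}$ and $B^{21}$. Let $(c^{(a)},R^{(a)})=\mathcal F(K^{aa},B^{aa})$. Then the diagonal blocks of $(c,R)$ equal $(c^{(a)},R^{(a)})+O(\eta)$, and*

$$
\begin{aligned}
R^{21}&=R^{(2)}B^{21}R^{(1)}+O(\eta^2),\\
c^{21}&=R^{(2)}\big[K^{21}R^{(1)T}+B^{21}c^{(1)}\big]+O(\eta^2).
\end{aligned} \tag{8}
$$

*If replica 2 is stopped at time $s$, only the rows before $s$ need be counted in $\eta$.*

*Proof.* Given $\phi$, the probability of a spin path is a constant times a product of factors $e^{\beta h(j)S(j+1)}/2\cosh\beta h(j)$. Its logarithmic derivative in $\phi(j)$ is

$$
D(j)=\beta\,[S(j+1)-\tanh\beta h(j)],
$$

with $D=0$ at the final time of each replica. Hence $R=E[SD^T]$. Given $\phi$, the $D(j)$ are martingale differences, so $E[DD^T]\le\beta^2I$ and $E[D\phi^T]=0$.

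For (a), fix a vector $v$ and set $r=R^Tv$ and $Z=r^T(\phi+\lambda D)$. Gaussian integration by parts gives

$$
E[Z\,v^TS]=r^T(K+\lambda I)r,\qquad EZ^2\le r^T(K+\lambda I)r.
$$

The Cauchy–Schwarz inequality now gives $r^T(K+\lambda I)r\le v^Tcv$.

For (b), note that each factor contains only one $\phi(j)$. A $\phi$-derivative of bounded order of the path probability is therefore at most a constant times that probability. Differentiation in $B(j,k)$ acts as $S(k)\,\partial/\partial\phi(j)$. Differentiation in an off-diagonal covariance $K(j,k)$ acts as $\partial^2/\partial\phi(j)\partial\phi(k)$.

Multiply the off-diagonal blocks by $u\in[0,1]$, which keeps $K$ positive semidefinite. The first two $u$-derivatives of any entry of $c$ or $R$ are $O(\eta)$ and $O(\eta^2)$. At $u=0$ the replicas are independent and $ES=0$, so the first derivative factorizes into the terms of Eq. (8). The term of $R^{21}$ linear in $K^{21}$ vanishes, because it contains a derivative of the total probability of replica 1. The last claim is causality. ∎

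The same derivative bounds show that $\mathcal F$ is Lipschitz for fixed $t$.

### C. Reduction to the single-spin process

Let $\Gamma_x(j,k)=(S_x(j),S_x(k))$. At each site, apply the Gram–Schmidt procedure to the vectors $S_x(j)$ in order. Call the results $u_x(j)$, with $u_x(j)=0$ in case of linear dependence.

Fix the initial spins and thermal noises. Order the pairs $(j,y)$ first by $j$ and then by site, and denote this order by $\prec$. At step $(j,y)$, reveal $G_{xy}u_y(j)$ for all $x\sim y$. The vector $u_y(j)$ is determined by the earlier steps.

Given those steps, $G_{xy}$ is still a Gaussian matrix between the orthogonal complements of the vectors already used on its two sides. Suppose $u_y(j)\ne0$. Orthogonally to the $u_x(k)$ with $(k,x)\prec(j,y)$, the vector $G_{xy}u_y(j)$ then coincides with a standard Gaussian vector $z_{xy}(j)$ independent of the past. We fill all unused components of the $z$'s with auxiliary Gaussians. The components along those $u_x(k)\neq0$ are already known:

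$$
(u_x(k),G_{xy}u_y(j))=(G_{yx}u_x(k),u_y(j))=(z_{yx}(k),u_y(j)).
$$

Define $g_{xy}(k,j)=(u_x(k),z_{xy}(j))$ if $(k,x)\prec(j,y)$, and $g_{xy}(k,j)=(z_{yx}(k),u_y(j))$ otherwise. In both cases a fresh Gaussian vector is paired with an earlier vector. So $g_{xy}(k,j)$ is conditionally a centered Gaussian of variance at most $1/N$.

Expanding $S_y(j)$ in the $u_y$ gives the exact identity

$$
\begin{aligned}
G_{xy}S_y(j)=\phi_{xy}(j)+\sum_{k\le j}u_x(k)\Big[&(z_{yx}(k),S_y(j))\\
&-\sum_{j'\le j}g_{xy}(k,j')\,(u_y(j'),S_y(j))\Big],
\end{aligned} \tag{9}
$$

where $\phi_{xy}(j)=\sum_{j'\le j}(u_y(j'),S_y(j))\,z_{xy}(j')$.

Each $u_x(k)$ is a linear combination of the $S_x(k')$ with $k'\le k$. Thus every spin $i$ at site $x$ follows the single-spin process exactly, with $\phi=(2d)^{-1/2}\sum_y\phi_{xy}$ and some matrix $B_x$. Its inputs are its own components of the $z_{xy}$, its initial values and its noises. These inputs are independent and identically distributed over $i$ and $x$.

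The coefficients of the process are random but common to all $i$. Call them $\theta_x$. Let $E_x$ denote expectation in the single-spin process with $\theta_x$ frozen, and let $c_x,R_x$ be its correlation and response. Its Gaussian covariance is $\bar\Gamma_x$.

**Lemma 2.** *Put $\delta=(\log N/N)^{1/2}$ and $\epsilon=t^{5/2}\delta$. If $N$ is large and $L^dt^2\le N$, then with probability at least $1-1/N$, for all $x$,*

$$
(\Gamma_x,R_x)=\mathcal F(\bar\Gamma_x,\bar R_x)+O(\epsilon). \tag{10}
$$

*Proof.* Consider the following functions of the inputs of one spin:

$$
S(j)S(k),\qquad z_{xy}(k)S(j),\qquad \mathbf 1\Big\{\Big|\sum_kf_kS(k)\Big|>r\Big\},
$$

as $\theta,f,r$ range over all real values. They are built from $O(t)$ linear threshold operations, each with $O(t)$ coefficients. On $N$ given inputs they take at most $(eN)^{Ct^2}$ patterns of values [21].

Apply symmetrization, followed by Hoeffding's inequality on the event that the relevant $(z,z)\le4$, and a union bound. This shows that all their averages over $i$ are within $Ct\delta$ of their expectations, uniformly in the parameters and the site. We may also require $|g_{xy}(k,j)|\le C\delta$ throughout. The total failure probability is at most $1/N$. Uniformity lets us substitute the random $\theta_x$, and in particular $\Gamma_x=c_x+O(t\delta)$.

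Gaussian integration by parts gives

$$
E_y[z_{yx}(k)S(j)]=\frac1{\sqrt{2d}}\sum_{j'}R_y(j,j')\,(u_x(k),S_x(j')). \tag{11}
$$

Insert this in Eq. (9) and sum over $y$. By orthonormality of the $u_x(k)$, the vector $\Delta(j)=\sum_k(B_x-\bar R_x)(j,k)S_x(k)$ satisfies

$$
(\Delta(j),\Delta(j))^{1/2}\le Ct^{3/2}\delta. \tag{12}
$$

Integrating the estimate for the indicator functions over $0<r<1$ gives $E_x\min\{1,|\Delta(j)|\}\le Ct^{3/2}\delta$.

Now drive the single-spin processes with matrices $B_x$ and $\bar R_x$ by the same inputs. While their paths agree, their fields differ by $\Delta(j)$. The next spins then differ with conditional probability at most $C\min\{1,|\Delta(j)|\}$. Summing over the time of the first disagreement, the paths differ with probability $O(\epsilon)$. When they agree, their $D(j)$ differ by at most $C\min\{1,|\Delta(j)|\}$. Both $E[SS^T]$ and $E[SD^T]$ therefore change by $O(\epsilon)$. ∎

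### D. Duration of the non-equilibrium regime

We now prove Theorem 1. Attach each coupling matrix to one endpoint of its bond. The history of site $x$ up to time $t$ depends only on variables within distance $t$. To bound $q_x$ we may therefore assume $L\le2t+2$. For small $b$, Lemma 2 applies, and we work on its event. Equation (10) allows $\Gamma_x$ to vary strongly with $x$, so we use norms adapted to each site.

Set $Q_x=\Gamma_x^{21}$ and $X_x=R_x^{21}$. Let $\eta_s$ be the maximum over $x$ of the sum of the absolute entries of $Q_x$ and $X_x$ in rows $0,\dots,s$, with $\eta_{-1}=0$. Stop replica 2 at time $s$ and put $\epsilon_s=\epsilon+\eta_{s-1}^2$. Lemmas 1 and 2 give

$$
\begin{aligned}
X_x&=R^{(2)}_x\bar X_xR^{(1)}_x+O(\epsilon_s),\\
Q_x&=R^{(2)}_x\big[\bar Q_xR^{(1)T}_x+\bar X_xc^{(1)}_x\big]+O(\epsilon_s),
\end{aligned} \tag{13}
$$

where $(c_x^{(a)},R_x^{(a)})=\mathcal F(\bar\Gamma_x^{aa},\bar R_x^{aa})$. They also give $c_x^{(a)}=\Gamma_x^{aa}+O(\epsilon+\eta_{s-1})$.

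Define $M_{a,x}=\Gamma_x^{aa}+\lambda I$, whose eigenvalues lie between $\lambda$ and $t+1+\lambda$. Suppose that $t(\epsilon+\eta_{s-1})$ is below a small constant. Then

$$
c_x^{(a)}\le M_{a,x}-\tfrac12\lambda I\le\rho M_{a,x},\qquad \rho=1-\frac{\lambda}{2(t+1+\lambda)}.
$$

Lemma 1(a) yields the operator-norm bound

$$
\big\|M_{a,x}^{-1/2}R_x^{(a)}\bar M_{a,x}^{1/2}\big\|\le\sqrt\rho. \tag{14}
$$

*The response between replicas.* With $\|\cdot\|_F$ the Frobenius norm, put

$$
|X|^2=\sum_x\big\|M_{2,x}^{-1/2}X_x\bar M_{1,x}^{1/2}\big\|_F^2.
$$

The function $w^TM^{-1}w=\sup_v(2v^Tw-v^TMv)$ is jointly convex in $(w,M)$. Applying this to each column,

$$
\sum_x\big\|\bar M_{2,x}^{-1/2}\bar X_xM_{1,x}^{1/2}\big\|_F^2\le\frac1{2d}\sum_x\sum_{y\sim x}\operatorname{tr}\big[X_y^TM_{2,y}^{-1}X_yM_{1,x}\big]=|X|^2. \tag{15}
$$

Equations (13)–(15) give $|X|\le\rho|X|+CL^{d/2}t^{3/2}\epsilon_s$. Since $(1-\rho)^{-1}\le Ct$, we obtain $|X|\le Ct^{(d+5)/2}\epsilon_s$.

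*The overlap between replicas.* Put $\mu=\max_x\|M_{2,x}^{-1/2}Q_xM_{1,x}^{-1/2}\|$. The Cauchy–Schwarz inequality over the neighbors of $x$ gives

$$
|v^T\bar Q_xw|\le\mu\,(v^T\bar M_{2,x}v)^{1/2}(w^T\bar M_{1,x}w)^{1/2}.
$$

By Eq. (14), the $\bar Q$ term in Eq. (13) contributes at most $\rho\mu$. By Eqs. (14) and (15) and $c^{(1)}_x\le M_{1,x}$, the $\bar X$ term contributes at most $|X|$. Hence $\mu\le\rho\mu+|X|+Ct\epsilon_s$, and $\mu\le Ct^{(d+7)/2}\epsilon_s$.

*Induction on $s$.* The diagonal entries of $M_{a,x}$ equal $1+\lambda$. Every entry of $Q_x$ is therefore at most $C\mu$, and every entry of $X_x$ is at most $C|X|$. It follows that

$$
\eta_s\le\Lambda(\epsilon+\eta_{s-1}^2),\qquad \Lambda=C_1t^{(d+11)/2},
$$

where $C_1$ may be taken as large as we like. For small $b$, the restriction on $t$ ensures $4\Lambda^2\epsilon\le1$. Induction then gives $\eta_s\le2\Lambda\epsilon$ and $\epsilon_s\le2\epsilon$ for all $s\le t$. The condition used for Eq. (14) holds at each step, because $t(\epsilon+2\Lambda\epsilon)\le3t/(4\Lambda)$.

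We conclude that $|q_x(s)|\le Ct^{(d+12)/2}\delta$ with probability at least $1-1/N$. Thus $\mathbb Eq_x(s)^2\le Ct^{d+12}\delta^2$.

On the original lattice, $\mathbb Eq_x=0$ by reversal of one replica, and overlaps more than $2t$ apart are independent. Summing over pairs of sites in the window gives Eq. (5). ∎

### E. The overlap distribution

We now prove Theorem 2. Here $t$ and $L$ are fixed, and $O_P$, $o_P$ denote orders in probability.

The previous subsection gives $Q,X=O_P(\delta)$. Equation (10), causality and the Lipschitz property of $\mathcal F$ then give $(\Gamma_x^{aa},R_x^{aa})=(c,R)+O_P(\delta)$, by induction on time.

The matrix $c$ is positive definite, because each spin has positive variance given its past. Equation (12) therefore implies $B_x=\bar R_x+O_P(\delta)$. Moreover, $\theta_x$ converges to a deterministic $\theta_*$. At $\theta_*$ the two replicas are independent copies of the mean-field process, driven by disjoint sets of $z$'s.

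The function classes in Lemma 2 have polynomial pattern counts and square-integrable envelopes. They depend continuously on $\theta$ in $L^2$, since the thermal noise has a density. Their fluctuations $\sqrt N(\text{average over }i-E_x)$ may thus be evaluated at $\theta_*$, with error $o_P(1)$ [22].

Let $f$ and $g$ be linear combinations of the variables $S(s),\phi_{xy}(s)$ of replicas 2 and 1, respectively. By the central limit theorem, the fluctuation of $fg$ tends to a centered Gaussian $\mathcal N_x(f\otimes g)$. These Gaussians are independent at different sites, and

$$
\operatorname{Cov}\big[\mathcal N_x(f\otimes g),\mathcal N_x(f'\otimes g')\big]=E[ff']\,E[gg']. \tag{16}
$$

Below, $\simeq$ means equality up to $o_P(N^{-1/2})$, and $\mathcal N_x$ also denotes the finite-$N$ fluctuation. Note that $\delta^2=o(N^{-1/2})$.

Lemma 1(b), applied with the exact parameters $\theta_x$, gives

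$$
X_x\simeq RB_x^{21}R,\qquad Q_x\simeq R\bar Q_xR^T+RB_x^{21}c+N^{-1/2}\mathcal N_x(S\otimes S). \tag{17}
$$

To find $B_x^{21}$, take $j=(2,s)$ in Eq. (9) and pair the sum over $k$ with $S_x(1,s')$. After summing over $y$ with weight $(2d)^{-1/2}$, this equals $(B_x^{22}Q_x+B_x^{21}\Gamma_x^{11})(s,s')$. We evaluate the two parts of the bracket separately.

The first part is $(\phi_{yx}(1,s'),S_y(2,s))$. By Eq. (11) its $E_y$-mean is $(2d)^{-1/2}(R_y^{22}Q_x+X_y\Gamma_x^{11})(s,s')$. Its fluctuation is $N^{-1/2}\mathcal N_y(S(s)\otimes\phi_{yx}(s'))$.

In the second part only $k$ in replica 1 contribute. The terms with $j'$ in replica 1 are $O_P(\delta^2)$. For $j'$ in replica 2 we have $g_{xy}(k,j')=(u_x(k),z_{xy}(j'))$, and replica 1 does not use $z_{xy}(j')$. These terms thus have no mean part, and their sum is $N^{-1/2}\mathcal N_x(\phi_{xy}(s)\otimes S(s'))$ to the required accuracy.

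Since $(B_x^{22}-\bar R_x^{22})Q_x=O_P(\delta^2)$, we arrive at

$$
\begin{aligned}
B_x^{21}c&\simeq\bar X_xc+N^{-1/2}\omega_x,\\
\omega_x&=\frac1{\sqrt{2d}}\sum_{y\sim x}\big[\mathcal N_y(S\otimes\phi_{yx})-\mathcal N_x(\phi_{xy}\otimes S)\big].
\end{aligned} \tag{18}
$$

As $R$ is nilpotent, Eqs. (17) and (18) are solved by finitely many iterations. This proves that the limit is Gaussian.

To compute the covariance, give vectors indexed by time the product $v\cdot w=v^Tcw$, and write $S[v]=v^TS$. Put $A=R^T$. Its adjoint for this product is $A^*=c^{-1}Rc$. By Lemma 1(a), $A$ is a contraction.

In Fourier space, the neighbor average becomes multiplication by $p$. The source $\omega$ becomes $\mathcal N(S\otimes\tilde\phi-\phi\otimes S)$, where $\tilde\phi$ is $\phi$ with the contribution of each neighbor multiplied by its Fourier phase. Each of $S,\phi,\tilde\phi$ has covariance $c$, and integration by parts gives

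$$
E\big[S[v]\,\phi[w]\big]=Av\cdot w,\qquad E\big[S[v]\,\tilde\phi[w]\big]=p\,Av\cdot w. \tag{19}
$$

Set $v_j=A^jv$ and $w_j=\sum_{m\le j}(A^*)^{j-m}v_m$. Iteration shows that the Fourier component of $\sqrt N\,v^TQv$ tends to $\mathcal N(\Xi_v)$, where

$$
\Xi_v=\sum_{j\ge0}p^j\Big(S[v_j]\otimes S[v_j]+S[v_{j+1}]\otimes\tilde\phi[w_j]-\phi[v_{j+1}]\otimes S[w_j]\Big). \tag{20}
$$

We need the Hermitian product of $\Xi_v$ and $\Xi_{v'}$ defined by Eq. (16). Number the three terms in Eq. (20) as 1, 2, 3, and put $U_{ij}=v_i\cdot v'_j$. Six of the nine products have the form $\sum_{i,j}p^{i+j}U_{i+1,j+1}$ times the following factors:

| Product | Factor |
|---|---|
| (2,2) and (3,3), each | $w_i\cdot w'_j$ |
| (1,3) | $-v_i\cdot w'_j$ |
| (3,1) | $-w_i\cdot v'_j$ |
| (2,3) | $-(w_i-v_i)\cdot w'_j$ |
| (3,2) | $-w_i\cdot(w'_j-v'_j)$ |

For the last two we shifted an index, using $A^*w_i=w_{i+1}-v_{i+1}$ and $w_0=v_0$. These six products cancel. The remaining three are

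$$
\sum_{i,j}p^{i+j}\big[U_{ij}^2+p\,U_{i,j+1}\,v_{i+1}\cdot w'_j+p\,U_{i+1,j}\,w_i\cdot v'_{j+1}\big].
$$

Fix $n$ and write $T_m=U_{n-m,m}$. In the coefficient of $p^n$, the first term gives $\sum_mT_m^2$, and each of the other two gives $\sum_{m<m'}T_mT_{m'}$. The coefficient is therefore $(\sum_mT_m)^2$.

Take $v,v'$ to be the coordinate vectors of the times $s,s'$. Then $\sum_mT_m=a_n(s,s')$, which vanishes for $n>2t$. Transforming back gives Eq. (6). Finally, $v\cdot v=v'\cdot v'=1$ and $A$ is a contraction, so $|T_m|\le1$ and $|a_n(s,s')|\le n+1$. ∎

### F. Comparison with equilibrium

Let $\Psi$ be $\mathbb E\log Z$ per spin. We use three known facts.

1. On a finite vertex-transitive graph of degree $D$, with Gaussian couplings of variance $1/D$, $\Psi$ differs from that of the SK model with the same number of spins by at most $(3/2+4\beta^2)D^{-1/5}$ [10].
2. The limiting SK value is differentiable, with $\Psi_{\rm SK}'=\beta(1-m_2)/2$ [20].
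3. $\mathbb E\log Z$ is jointly concave in the variances of the couplings [11]. That work includes a Gaussian field, whose variance may be sent to zero.

Our graph is vertex transitive with degree $2dN$. Integration by parts gives $\Psi'=\beta(1-\mathbb E\langle q_xq_y\rangle)/2$ for $x\sim y$. Convexity in $\beta$ and the first two facts imply, uniformly in $L$,

$$
\mathbb E\langle q_xq_y\rangle\to m_2\qquad\text{as }dN\to\infty. \tag{21}
$$

Next, add within every site a circulant graph of degree $2d\gamma N+O(1)$, for small $\gamma>0$, whose bonds have the same variance as the others. The new graph is vertex transitive, so its $\Psi$ tends to $\Psi_{\rm SK}(\beta\sqrt{1+\gamma})$. By concavity, the increase of $\Psi$ is at most its first-order value, which is $\frac14\beta^2\gamma(1-\mathbb E\langle q_x^2\rangle)+O(1/N)$.

Letting $N\to\infty$ and then $\gamma\to0$ gives $\limsup\mathbb E\langle q_x^2\rangle\le m_2$. With Eq. (21), this yields $\mathbb E\langle(q_x-q_y)^2\rangle\to0$ for neighbors, and $\mathbb E\langle q_x^2\rangle\to m_2$. Proposition 3 follows by the triangle inequality. ∎

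### G. One spin per site

A weaker separation holds for the ordinary Edwards–Anderson model in high dimension. It follows from a standard spectral argument for local rules, of the kind used in Ref. [19].

**Proposition 4.** *For any $N$, any $L>2t$ and $x\sim y$, we have $\mathbb E[q_x(s_x)q_y(s_y)]\le\sqrt{2t/d}$.*

*Proof.* Take the orthogonal (Hoeffding) decomposition of $q_x(s_x)$ over the independent variables attached to the sites. Its components $f_J(x)$ are labeled by nonempty sets $J$ of sites. For fixed $J$, the function $f_J$ is supported within distance $t$ of any chosen point of $J$.

In that ball, each site has at most $t$ neighbors closer to the center and at most $2d$ farther away. The weighted arithmetic–geometric mean inequality therefore gives

$$
\sum_{\langle x,y\rangle}f_J(x)f_J(y)\le\sqrt{2dt}\,\sum_xf_J(x)^2.
$$

Average, sum over $J$, and use $q_x^2\le1$. Dividing by the number $dL^d$ of equivalent bonds gives the claim. ∎

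For $N=1$ and $\beta>1$, the link overlap thus vanishes as $d\to\infty$ at all times $t\ll d$. Its equilibrium value tends to $m_2>0$ by Eq. (21).

## V. Conclusions

For the Edwards–Anderson model with many spins per site, we have proved that window overlaps after a quench differ strongly from their equilibrium values. This holds in every dimension, including three, and for times polynomial in $N$. At large $N$ their distribution is given by Eq. (6). Above six dimensions its width decays as a power of the window size, uniformly in time.

Equation (6) also reduces the scaling form of Ref. [2] to a question about a single spin. If $a_n(t,t)$ behaves for even $n$ as $n^\kappa f(n/\tau(t))$, with similar behavior for odd $n$ at adjacent times, that form follows with $\xi\sim\sqrt\tau$ and $\alpha=d-2-4\kappa$, provided this exponent is positive. We have proved $\kappa\le1$. The metastate prediction $\zeta=4$ corresponds to $\kappa=1/2$. We have proved neither that value nor the assumed scaling of $a_n$.

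There are other limitations. Theorem 2 takes $N\to\infty$ before $t\to\infty$. Theorem 1 bounds the crossover time to equilibrium from below, with exponents that we have not optimized, but does not locate it. Our bounds give no information about the $N=1$, $d=3$ system simulated in Ref. [2].
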